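\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\BL}{BL}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
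\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Discrete nonlinear H\"older--Brascamp--Lieb inequalities:\\ a global approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global H\"older--Brascamp--Lieb inequalities for polynomial maps on $\Z^n$. The sum runs over every point at which the derivatives satisfy the rank conditions, and the constant is a B\'ezout number, which is best possible. Over an arbitrary field, we show that a weaker condition on the dimensions of subvarieties and their images already implies an inequality. This settles a conjecture of Slavov. The weaker condition is also necessary over $\overline{\F}_p$.
\end{abstract}

\section{Introduction}

Let $P_j:\Z^n\to\Z^{n_j}$, $1\le j\le m$, be polynomial maps, and let $1\le q_1,\ldots,q_m\le+\infty$. Over which sets $U\subseteq\Z^n$, and with which constants $C$, does the inequality
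\begin{equation}\label{ineq:func}
\sum_{x\in U}\prod_{j=1}^m|f_j(P_j(x))|\le C\prod_{j=1}^m\|f_j\|_{\ell^{q_j}(\Z^{n_j})}
\end{equation}
hold for all $f_j$? Writing $c_j=1/q_j$ and testing on indicators, we see that \eqref{ineq:func} contains the bound
\begin{equation}\label{ineq:set}
\#\Omega\le C\prod_{j=1}^m(\#P_j(\Omega))^{c_j},\qquad\Omega\subseteq U\text{ finite}.
\end{equation}

For linear maps $P_j=L_j$ and $U=\Z^n$, the answer is known \cite{BCCT2,CDKSY}. Some $C$ works exactly when the \emph{rank conditions}
\begin{equation}\label{ineq:rank}
\rank V\le\sum_{j=1}^mc_j\rank(L_jV),\qquad\forall V\le\Z^n,
\end{equation}
hold, and then $C=1$ works.

The nonlinear problem was studied by Johnsrude \cite{Johnsrude}, under three hypotheses at a point $a\in\Z^n$: the maps $L_j=dP_j(a)$ satisfy \eqref{ineq:rank}, each has rank $n_j$, and the exponents lie on the \emph{scaling line} $n=\sum_jc_jn_j$. The main theorem of that paper gives \eqref{ineq:func} with $C=1$ on a single residue class $U=a+p\Z^n$, for all but finitely many primes $p$. A bound on $U=\Z^n$ is obtained there only when the hypotheses hold at every \emph{complex} point \cite[Theorem 9.4]{Johnsrude}. The case in which they hold at every integer point is left open.

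We prove a global bound which needs only the first hypothesis, and we find the best constant. Suppose that $P_j$ has degree at most $d_j$, where $d_j\ge1$ is an integer. Define the \emph{B\'ezout number}
\begin{equation}\label{eq:bez}
\Bez=\max\Big\{\prod_{j=1}^md_j^{w_j}:\ 0\le w_j\le c_jn_j,\ \ \sum_{j=1}^mw_j\le n\Big\}.
\end{equation}
Thus $\Bez\le(\max_jd_j)^n$ always, and $\Bez=\prod_jd_j^{n_j/q_j}$ on the scaling line.

\begin{theorem}[Main theorem]\label{thm:main}
Let $P_j$, $q_j$, $d_j$ be as above. Let $\cR$ be the set of all $a\in\Z^n$ such that
\[
\rank V\le\sum_{j=1}^m\frac{\rank\big(dP_j(a)(V)\big)}{q_j},\qquad\forall V\le\Z^n.
\]
Then, for all $f_j:\Z^{n_j}\to\C$,
\begin{equation}\label{ineq:main}
\sum_{x\in\cR}\prod_{j=1}^m|f_j(P_j(x))|\le\Bez\cdot\prod_{j=1}^m\|f_j\|_{\ell^{q_j}(\Z^{n_j})}.
\end{equation}
\end{theorem}

In particular, rank conditions at the integer points imply an inequality on all of $\Z^n$. If they hold at just one point $a$, then $\cR$ contains all integer points off a hypersurface, including $a+p\Z^n$ for all but finitely many $p$ (Remark~\ref{rmk:open}). The constant $1$ which \cite{Johnsrude} obtains on such a class cannot persist on $\cR$: equality occurs in \eqref{ineq:main} for maps of every degree (Example~\ref{ex:sharp}). For linear maps, Theorem~\ref{thm:main} is the sharp linear inequality. For $m=1$, $q_1=1$ and $n_1=n$, it is B\'ezout's bound for the number of nondegenerate solutions of a polynomial system.

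The rank conditions are infinitesimal, and for nonlinear maps they ask for too much, because a subspace which violates them need not be tangent to a subvariety which does. Our second theorem gives the appropriate global condition. It holds in every characteristic, and its constant has the same dependence on the degrees. Varieties are Zariski closed subsets of affine space, and $\deg X$ is the sum of the degrees of the irreducible components of $X$.

\begin{theorem}[Geometric criterion]\label{thm:geom}
Let $K$ be an algebraically closed field and $X\subseteq K^\nu$ a variety of dimension $n$. Let $P_j:K^\nu\to K^{n_j}$ be polynomial maps of degree at most $d_j$, and let $c_j>0$. Let $\cD$ be the set of $x\in X$ which satisfy the \emph{dimension conditions}
\begin{equation}\label{ineq:dim}
\dim W\le\sum_{j=1}^mc_j\dim\overline{P_j(W)}\qquad\text{for all irreducible varieties $W$ with $x\in W\subseteq X$}.
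\end{equation}
\begin{enumerate}[label=(\alph*)]
\item For all $f_j:K^{n_j}\to\R_{\ge0}$ with finite sum,
\[
\sum_{x\in\cD}\prod_{j=1}^mf_j(P_j(x))^{c_j}\le m^n\deg X\cdot\Bez\cdot\prod_{j=1}^m\Big(n_j!\sum_yf_j(y)\Big)^{c_j}.
\]
\item Conversely, suppose that $K=\overline{\F}_p$, that $U\subseteq X$ is Zariski open, and that \eqref{ineq:set} holds for some $C$. Then $U\subseteq\cD$.
\end{enumerate}
\end{theorem}

The case $\cD=X$ of (a) proves the algebro-geometric Brascamp--Lieb conjecture of Slavov \cite[Conjecture 8]{Slavov}, together with the functional version proposed there: embed the affine varieties of the conjecture in affine spaces and pass to the algebraic closure. Over $\overline{\F}_p$, parts (a) and (b) determine all exponents for which an inequality holds.

Over $\Z$, part (a) applies to maps for which the rank conditions fail at every point (Example~\ref{ex:heis}). No converse holds over $\Z$, where the validity of \eqref{ineq:func} is in fact undecidable (Example~\ref{ex:undec}). We do not know whether the factor $m^n\prod_j(n_j!)^{c_j}$ can be removed from (a); we obtain the exact constant only under the rank conditions in characteristic zero.

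\subsection{Discussion of the approach}

Instead of localizing at a prime, we treat all points of a finite set at once, using orders of vanishing. Given weights $f(y)$ of total mass one on a finite subset of a target space, we share out the polynomials of degree at most $D$ among the points, so that $y$ receives a proportion at least $f(y)$. The sharing is governed by integer offsets. These are the \emph{handicaps} introduced for the joints problem by Yu and Zhao \cite{YZ} and developed by Tidor, Yu and Zhao \cite{TYZ}. We find them by maximizing a functional, following the variational approach to the non-Archimedean Monge--Amp\`ere equation \cite{BFJ}.

Joints theorems are the closest earlier uses of the polynomial method. In particular, Chao and Yu \cite{CY} treat flats which meet in the pattern of coordinate subspaces, and recover Finner's inequality by taking tensor powers. Continuous relatives are due to Zhang \cite{Zhang} and Duncan \cite{Duncan}. In the language of maps, those arguments restrict polynomials to the fibers, and their hypotheses or weights involve tangent spaces. We construct polynomials on the targets and pull them back.

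For Theorem~\ref{thm:geom}, the handicaps lead to a weighted, many-point version of the successive minima of Ambro and Ito \cite{AI}, and of their analogue of Minkowski's second theorem. This supplies hypersurfaces of high multiplicity which cut any given subvariety properly. We cut $X$ down to points and apply B\'ezout's theorem.

For Theorem~\ref{thm:main}, we multiply polynomials from the different targets and count linearly independent products. The count at each point is a reverse Brascamp--Lieb inequality for spaces of polynomials. Its proof is Barthe's transport argument \cite{Barthe}, with Yau's theorem \cite{Yau} in place of the Brenier map. The use of Yau's theorem to bound intersection numbers goes back to Gromov \cite{Gromov} and Demailly \cite{Demailly}; see also \cite{LX}. The resulting constant exceeds $\Bez$ by a factor polynomial in $n$, which tensor powers remove.

\subsection{Intermediate results}

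Throughout, $K$ is algebraically closed. An index with $q_j=+\infty$ can be removed from \eqref{ineq:main} by bounding $f_j$ by its supremum, so we assume that all $c_j>0$. A \emph{weight} on a finite set $E$ is a function $f:E\to(0,1]$ with $\sum_yf(y)=1$.

\begin{definition}[Brascamp--Lieb constant]
For a subset $U$ of the domain of $\bP=(P_j)_j$, we write
\[
\BL(\bP,\bc;U)=\sup\sum_{x\in\Omega}\prod_{j=1}^mf_j(P_j(x))^{c_j},
\]
the supremum being over finite nonempty $\Omega\subseteq U$ and weights $f_j$ on $P_j(\Omega)$. By homogeneity and monotone convergence, this is the least constant $C$ for which
\[
\sum_{x\in U}\prod_jf_j(P_j(x))^{c_j}\le C\prod_j\Big(\sum_yf_j(y)\Big)^{c_j}
\]
for all $f_j\ge0$. It is therefore also the least constant in \eqref{ineq:func}.
\end{definition}

Write $\ord_ys$ for the order of vanishing of a polynomial $s$ at $y$. The main input to Theorem~\ref{thm:geom} is the following.

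\begin{proposition}[Successive minima of a weight]\label{prop:minima}
Let $f$ be a weight on a finite set $E\subseteq K^r$, and let $D\ge1$ be an integer. There are integers $1\le\eps_1(y)\le\cdots\le\eps_r(y)\le D+1$, for $y\in E$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\eps_1(y)\cdots\eps_r(y)\ge f(y)D^r/r!$ for every $y\in E$.
\item For every irreducible variety $Y\subseteq K^r$ of dimension $i\ge1$, there is a polynomial $s$ of degree at most $D+\#E$, not identically zero on $Y$, such that $\ord_ys\ge\eps_i(y)$ for all $y\in E\cap Y$.
\end{enumerate}
\end{proposition}

For finite-dimensional spaces $B,B'$ of polynomials, let $BB'$ be the span of the products $bb'$. Call a finite-dimensional $B\subseteq\C[z_1,\ldots,z_r]$ \emph{full} if it contains all polynomials of degree at most $1$. In that case we put
\[
\vol(B)=\lim_{l\to\infty}l^{-r}\dim B^l,
\]
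as in \cite{KK}; the existence of the limit is recalled in Section~\ref{sec:reverse}. The main input to Theorem~\ref{thm:main} is the following.

\begin{proposition}[Reverse inequality]\label{prop:reverse}
Let $k\ge1$ be an integer, and let $L_i:\C^n\to\C^{r_i}$, $1\le i\le M$, be linear maps with $r_i\ge1$. Suppose that
\begin{equation}\label{eq:balanced}
\sum_ir_i=kn,\qquad\sum_i\dim L_iV\ge k\dim V\quad\text{for all subspaces }V\subseteq\C^n.
\end{equation}
If $B_i\subseteq\C[z_1,\ldots,z_{r_i}]$ are full, then $B=\prod_i(B_i\circ L_i)$ is full and
\[
\vol(B)\ge k^n\prod_{i=1}^M\vol(B_i)^{1/k}.
\]
\end{proposition}

\subsection{Overview of the remainder of the manuscript}
\begin{itemize}
\item Section~\ref{sec:linear} collects the linear algebra of the rank conditions.
\item Section~\ref{sec:handicap} constructs the handicaps and proves Proposition~\ref{prop:minima}.
\item Section~\ref{sec:suff} proves Theorem~\ref{thm:geom}(a).
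\item Section~\ref{sec:reverse} proves Proposition~\ref{prop:reverse}.
\item Section~\ref{sec:sharp} proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:nec} proves Theorem~\ref{thm:geom}(b) and gives the examples.
\item Section~\ref{sec:appl} contains applications.
\end{itemize}

\section{Linear theory: the rank conditions}\label{sec:linear}

For linear maps $L_j:K^n\to K^{n_j}$ and a subspace $V\subseteq K^n$, put
\[
\phi(V)=\sum_jc_j\dim L_jV-\dim V.
\]
We call $\bL=(L_j)_j$ \emph{feasible} for $\bc$ if $\phi(V)\ge0$ for all $V$. Since $L_j(V\cap V')\subseteq L_jV\cap L_jV'$, we have
\begin{equation}\label{ineq:submod}
\phi(V+V')+\phi(V\cap V')\le\phi(V)+\phi(V').
\end{equation}
Hence the subspaces minimizing $\phi$ are closed under sums, and there is a largest one.

\begin{lemma}[Standard properties]\label{lem:lin}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The feasible tuples form a Zariski open set.
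\item If $\bL$ and $\bL'$ are feasible, then so is $(L_j\oplus L_j')_j$.
\item Rational matrices satisfying \eqref{ineq:rank} are feasible over $\C$.
\item If $\bL$ is feasible over $\C$, then $\phi(V)\ge0$ also for real subspaces $V$, with real dimensions.
\item The coordinate projections $K^n\to K^{I_j}$ are feasible if $\sum_{j:\,i\in I_j}c_j\ge1$ for every $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For fixed $k,k_1,\ldots,k_m$, the pairs $(\bL,V)$ with $\dim V=k$ and $\dim L_jV\le k_j$ for all $j$ form a closed set. Its projection to the space of tuples is closed, as the Grassmannian is complete. The infeasible tuples form a finite union of such projections.

(b) Given $V$, let $V_1$ be its intersection with the first summand and $V_2$ its projection to the second. Then $\dim V=\dim V_1+\dim V_2$ and $\dim(L_j\oplus L_j')V\ge\dim L_jV_1+\dim L_j'V_2$.

(c) The largest minimizer of $\phi$ is preserved by every field automorphism of $\C$. Its reduced row echelon basis is therefore rational, and \eqref{ineq:rank} applies to it.

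(d) Apply the real version of \eqref{ineq:submod} to $V$ and $V'=\sqrt{-1}\,V$. The sum and the intersection are complex subspaces, and $\phi(V')=\phi(V)$.

(e) Choose a set $J$ of $\dim V$ coordinates onto which $V$ projects isomorphically. The image of $V$ in $K^{I_j}$ has dimension at least $\#(J\cap I_j)$.
\end{proof}

For polynomial maps $P_j:K^n\to K^{n_j}$, let $\cR_K$ be the set of $x\in K^n$ at which $d\bP(x)$ is feasible.

\begin{remark}\label{rmk:open}
In the setting of Theorem~\ref{thm:main}, part (c) gives $\cR=\cR_\C\cap\Z^n$. The set $\cR_\C$ is open and invariant under automorphisms of $\C$, so its complement is defined over $\Q$. Thus, for each $a\in\cR$, there is an integer polynomial $F$ with $F(a)\ne0$ and $\{F\ne0\}\subseteq\cR_\C$. In particular $a+p\Z^n\subseteq\cR$ whenever $p\nmid F(a)$.
\end{remark}

\begin{lemma}[Rank conditions imply dimension conditions]\label{lem:rankdim}
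If $X=K^n$, then $\cR_K\subseteq\cD$.
\end{lemma}
\begin{proof}
Let $W$ be irreducible and meet the open set $\cR_K$. A general point $w\in W$ lies in $\cR_K$ and is smooth on $W$, and each $P_j(w)$ is smooth on $\overline{P_j(W)}$. Then $\dim dP_j(w)(T_wW)\le\dim\overline{P_j(W)}$, and we apply feasibility to $T_wW$.
\end{proof}

The next lemma will let us dispense with the scaling and submersion hypotheses.

\begin{lemma}[Reduction to the scaling line]\label{lem:trim}
Let $k\ge1$ be an integer, and suppose that $L_1,\ldots,L_M$ are feasible with all exponents equal to $1/k$. Then there are linear maps $\pi_i$ from the target of $L_i$ to $K^{r_i}$, with $r_i\ge0$, such that $(\pi_iL_i)_i$ is feasible with the same exponents, each $\pi_iL_i$ is surjective, and $\sum_ir_i=kn$.
\end{lemma}
\begin{proof}
Choose $(\pi_i)_i$ with $(\pi_iL_i)_i$ feasible and $\sum_ir_i$ minimal. Each $\pi_iL_i$ is surjective, since otherwise we could project onto its image. Let $\phi$ be the function associated with $(\pi_iL_i)_i$. It takes values in $\frac1k\Z_{\ge0}$, and its minimum is $\phi(0)=0$. Let $V_0$ be its largest zero. It suffices to show that $V_0=K^n$.

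Suppose not. If $\pi_iL_iV_0=K^{r_i}$ for all $i$, then $\phi(K^n)=\dim V_0-n<0$, which is impossible. So for some $i$ there is a vector $v\in K^{r_i}\setminus\pi_iL_iV_0$. Compose $\pi_i$ with the quotient by $Kv$. This does not change $\phi(V)$ when $V\subseteq V_0$. For any other $V$ we had $\phi(V)\ge1/k$, and $\phi(V)$ drops by at most $1/k$. Feasibility is preserved, contradicting minimality.
\end{proof}

\section{Handicaps and successive minima}\label{sec:handicap}

Fix a weight $f$ on a finite set $E\subseteq K^r$, and an integer $D\ge1$.

\begin{definition}[Local spaces]
For $a:E\to\Z$ and $t\in\Z$, let
\[
\cF_a^t=\{s\in K[z_1,\ldots,z_r]:\ \deg s\le D,\ \ \ord_ys\ge t+a(y)\ \ \forall y\in E\}.
\]
For $y\in E$ and $u\in\Z$, let $S_{y,u}$ be the space of homogeneous parts of degree $u$ of the polynomials $z\mapsto s(y+z)$, for $s\in\cF_a^{u-a(y)}$. It is zero unless $0\le u\le D$. Put $S_y=\bigoplus_uS_{y,u}$.
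\end{definition}

Thus each $\sigma\in S_{y,u}$ has a \emph{lift} $s$, of degree at most $D$, such that
\begin{equation}\label{eq:lift}
s(y+z)=\sigma(z)+(\text{terms of degree}>u),\qquad\ord_{y'}s\ge u-a(y)+a(y')\quad\forall y'\in E.
\end{equation}
In any linear coordinates, let $\partial^\beta$ be the Hasse derivative, given by $\partial^\beta z^\alpha=\binom{\alpha}{\beta}z^{\alpha-\beta}$. It commutes with translations and lowers each order of vanishing by at most $|\beta|$. So it maps $\cF_a^t$ into $\cF_a^{t-|\beta|}$, and
\begin{equation}\label{eq:closed}
\partial^\beta S_{y,u}\subseteq S_{y,u-|\beta|}.
\end{equation}

\begin{lemma}[Choice of handicaps]\label{lem:handicap}
There is $a:E\to\Z$ such that $\dim S_y\ge f(y)\binom{D+r}{r}$ for every $y\in E$.
\end{lemma}
\begin{proof}
Write $\Lambda=\binom{D+r}{r}$. The space $\cF_a^t$ has dimension $\Lambda$ for $t\le-\max a$, and is zero for $t>D-\max a$. Define
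\[
\Psi(a)=\sum_{t\in\Z}t\dim(\cF_a^t/\cF_a^{t+1})+\Lambda\sum_{y\in E}f(y)a(y).
\]
Adding a constant to $a$ does not change $\Psi$. When $\max a=0$, we have $\Psi(a)\le\Lambda\big(D+\sum_yf(y)a(y)\big)$, which tends to $-\infty$ as $\min a\to-\infty$. Hence $\Psi$ attains its maximum at some $a$.

Fix $y$, and let $a'=a+1_{\{y\}}$. The natural surjection $\cF_a^t\to S_{y,t+a(y)}$ has kernel $\cF_{a'}^t$. Summation by parts gives
\[
0\ge\Psi(a')-\Psi(a)=\Lambda f(y)-\sum_t\big(\dim\cF_a^t-\dim\cF_{a'}^t\big)=\Lambda f(y)-\dim S_y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minima}]
Take $a$ from Lemma~\ref{lem:handicap}. For an irreducible variety $Y\subseteq K^r$, let $\tau(Y)$ be the largest $t$ such that some member of $\cF_a^t$ is not identically zero on $Y$. Then $-\max a\le\tau(Y)\le D-\max a$. Define
\[
\eps_i(y)=1+a(y)+\min\{\tau(Y):\ Y\text{ irreducible},\ y\in Y,\ \dim Y\ge i\}.
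\]
These integers are nondecreasing in $i$, and are at most $D+1$.

For (b), choose $s_0\in\cF_a^{\tau(Y)}$ which is not identically zero on $Y$. Then $\ord_ys_0\ge\eps_i(y)-1$ for $y\in E\cap Y$. For each $y\in E$, multiply $s_0$ by an affine function which vanishes at $y$ but not on all of $Y$.

For (a), fix $y$. Let $Y_i$ attain the minimum in the definition of $\eps_i(y)$, and let $C_i$ be its tangent cone at $y$. Since $\dim C_i\ge i$, we can successively choose linearly independent vectors $v_i\in C_i$, $1\le i\le r$. Use coordinates in which $v_1,\ldots,v_r$ is the standard basis. If $u\ge\eps_i(y)$, then $u-a(y)>\tau(Y_i)$, so every lift of a form in $S_{y,u}$ vanishes on $Y_i$. The form itself therefore vanishes on $C_i$:
\begin{equation}\label{eq:vanish}
\sigma(v_i)=0\qquad\text{whenever }\sigma\in S_{y,u}\text{ and }u\ge\eps_i(y).
\end{equation}

Now suppose that a monomial $z^\alpha$ occurs in some homogeneous $\sigma\in S_y$. Fix $i$, and let $\beta$ be obtained from $\alpha$ by replacing $\alpha_i$ with $0$. By \eqref{eq:closed}, $\partial^\beta\sigma\in S_{y,\alpha_i}$. Its value at $v_i$ is the coefficient of $z^\alpha$ in $\sigma$, since $\binom{\alpha}{\beta}=1$. So \eqref{eq:vanish} forces $\alpha_i<\eps_i(y)$. As $S_y\ne0$, it follows that every $\eps_i(y)\ge1$, and that
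\[
\prod_{i=1}^r\eps_i(y)\ge\dim S_y\ge f(y)\binom{D+r}{r}\ge f(y)\frac{D^r}{r!}.\qedhere
\]
\end{proof}

\section{Inequalities over varieties: sufficient conditions}\label{sec:suff}

We recall two facts from intersection theory. Write $\mult_xW$ for the multiplicity of a variety $W$ at $x$; it is a positive integer if $x\in W$, and zero otherwise. Let $W$ be irreducible of dimension $k\ge1$, and let $g$ be a polynomial which is not identically zero on $W$. Let $\sum_im_iW_i$ be the cycle cut out on $W$ by $g$, so that each $W_i$ is irreducible of dimension $k-1$. Then
\begin{equation}\label{ineq:bezout}
\sum_im_i\deg W_i\le\deg g\cdot\deg W,\qquad\sum_im_i\mult_xW_i\ge\ord_xg\cdot\mult_xW.
\end{equation}
The first inequality is B\'ezout's theorem \cite[\S8.4]{Fulton}. The second follows from \cite[Theorems 14.7 and 14.9]{Matsumura}, applied to the local ring of $W$ at $x$.

\begin{lemma}[Iterated B\'ezout inequality]\label{lem:tree}
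Let $X$ be irreducible of dimension $n$, let $\Omega\subseteq X$ be finite, and let $\mu_1,\ldots,\mu_n:\Omega\to\R_{\ge0}$. Suppose that, for every irreducible $W\subseteq X$ of dimension $k\ge1$ which meets $\Omega$, there is a polynomial $g$ of degree at most $\Delta$, not identically zero on $W$, with $\ord_xg\ge\mu_k(x)$ for all $x\in\Omega\cap W$. Then
\[
\sum_{x\in\Omega}\mu_1(x)\cdots\mu_n(x)\le\Delta^n\deg X.
\]
\end{lemma}
\begin{proof}
We show by induction on $k$ that every irreducible $W\subseteq X$ of dimension $k$ satisfies
\[
\sum_{x\in\Omega}\mult_xW\prod_{l\le k}\mu_l(x)\le\Delta^k\deg W.
\]
This is clear if $k=0$ or if $W$ misses $\Omega$. Otherwise, cut $W$ by $g$. By \eqref{ineq:bezout} and the inductive hypothesis, the left-hand side is at most
\[
\sum_im_i\sum_{x\in\Omega}\mult_xW_i\prod_{l\le k-1}\mu_l(x)\le\Delta^{k-1}\sum_im_i\deg W_i\le\Delta^k\deg W.\qedhere
\]
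\end{proof}

We will also use the formula
\begin{equation}\label{eq:bezint}
\log\Bez=\int_1^\infty\min\Big(n,\sum_{j:\,d_j>v}c_jn_j\Big)\frac{dv}{v}.
\end{equation}
To see it, note that $\sum_jw_j\log d_j=\int_1^\infty\sum_{j:\,d_j>v}w_j\,\frac{dv}v$. Choosing the $w_j$ greedily, in decreasing order of $d_j$, maximizes all the inner sums at once. In particular, $\Bez$ is continuous in $\bc$ and nondecreasing in $n$.

\begin{proof}[Proof of Theorem~\ref{thm:geom}(a)]
By summing over components, we may assume that $X$ is irreducible. Fix a finite $\Omega\subseteq\cD$ and weights $f_j$ on $P_j(\Omega)$. Let $D$ be a positive multiple of all the $d_j$, and put $T=D+\max_jd_j$. Apply Proposition~\ref{prop:minima} to $f_j$ with degree $D/d_j$. We obtain integers $\eps_{j,i}(y)\le T/d_j$, for $1\le i\le n_j$, and we set $\eps_{j,0}=0$.

Write $i_j(W)=\dim\overline{P_j(W)}$. For $x\in\Omega$ and $1\le k\le n$, define
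\[
\mu_k(x)=\min_W\ \max_j\ \eps_{j,i_j(W)}(P_j(x)),
\]
where $W$ ranges over the irreducible $k$-dimensional subvarieties of $X$ through $x$. By \eqref{ineq:dim}, each such $W$ has $i_j(W)\ge1$ for some $j$. Thus $1\le\mu_k(x)\le T$.

We first bound these numbers from above. Let $W\subseteq X$ be irreducible of dimension $k\ge1$ and meet $\Omega$. For each $j$ with $i_j(W)\ge1$, let $s_j$ be the polynomial given by Proposition~\ref{prop:minima}(b) for $Y=\overline{P_j(W)}$. Let $g$ be the product of the $s_j\circ P_j$. No factor is identically zero on $W$, so neither is $g$. Moreover $\ord_xg\ge\mu_k(x)$ on $\Omega\cap W$, and $\deg g\le mD+\#\Omega\sum_jd_j$. Lemma~\ref{lem:tree} gives
\begin{equation}\label{ineq:upper}
\sum_{x\in\Omega}\prod_{k=1}^n\mu_k(x)\le\Big(mD+\#\Omega\sum_jd_j\Big)^n\deg X.
\end{equation}

Next we bound them from below. Fix $x\in\Omega$. For $u>0$, let $N_j(u)$ be the number of $1\le i\le n_j$ with $\eps_{j,i}(P_j(x))\le u$. If $\mu_k(x)\le u$, then a minimizing $W$ has $i_j(W)\le N_j(u)$ for all $j$, because $\eps_{j,i}$ is nondecreasing in $i$. So \eqref{ineq:dim} gives $k\le\sum_jc_jN_j(u)$. Consequently
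\[
\#\{k:\mu_k(x)\le u\}\le\min\Big(n,\sum_jc_jN_j(u)\Big)\le\sum_{j:\,u\le T/d_j}c_jN_j(u)+\min\Big(n,\sum_{j:\,u>T/d_j}c_jn_j\Big).
\]
Integrate against $du/u$ over $(0,T)$. Using \eqref{eq:bezint} with $v=T/u$, and then Proposition~\ref{prop:minima}(a), we get
\begin{align*}
\sum_{k=1}^n\log\frac{T}{\mu_k(x)}&\le\sum_jc_j\sum_{i=1}^{n_j}\log\frac{T}{d_j\,\eps_{j,i}(P_j(x))}+\log\Bez\\
&\le\sum_jc_j\log\frac{n_j!\,(T/D)^{n_j}}{f_j(P_j(x))}+\log\Bez.
\end{align*}
That is,
\[
\prod_jf_j(P_j(x))^{c_j}\le\Bez\cdot\prod_j\big(n_j!\,(T/D)^{n_j}\big)^{c_j}\cdot T^{-n}\prod_{k=1}^n\mu_k(x).
\]
Sum over $x$, apply \eqref{ineq:upper}, and let $D\to\infty$.
\end{proof}

\section{A reverse inequality for spaces of polynomials}\label{sec:reverse}

Let $B\subseteq\C[z_1,\ldots,z_r]$ be full. A basis of $B$ beginning with $1,z_1,\ldots,z_r$ embeds $\C^r$ as a dense open subset of a projective variety $Y_B$. The homogeneous coordinate ring of $Y_B$ is $\bigoplus_lB^l$. By Hilbert's theorem, the limit $\vol(B)$ exists, and
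\begin{equation}\label{eq:deg}
\deg Y_B=r!\,\vol(B).
\end{equation}

We use resolution of singularities \cite{Hironaka} and the following two results.

\begin{theorem}[Finiteness; {\cite[Theorem 1.13]{BCCT1}}]\label{thm:bcct}
Let $L_i:\R^n\to\R^{r_i}$ be surjective linear maps and let $c_i>0$. Suppose that $\dim V\le\sum_ic_i\dim L_iV$ for all subspaces $V$, with equality for $V=\R^n$. Then $\int\prod_i(\rho_i\circ L_i)^{c_i}$ is bounded uniformly over probability densities $\rho_i$.
\end{theorem}

\begin{theorem}[Yau \cite{Yau}]\label{thm:yau}
Let $\theta$ be a K\"ahler class on a compact connected K\"ahler manifold of dimension $r$. Every smooth positive volume form of total mass $\theta^r/r!$ equals $\omega^r/r!$ for some K\"ahler form $\omega$ in $\theta$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
By \eqref{eq:balanced}, each $L_i$ is surjective and $\bigcap_i\ker L_i=0$. The latter shows that $B$ is full. We write $dz$ for Lebesgue measure.

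\emph{Step 1: Gaussians.} Put
\[
\Gamma=\sup\frac{\prod_i(\det A_i)^{1/k}}{\det\big(\frac1k\sum_iL_i^*A_iL_i\big)},
\]
the supremum being over positive definite Hermitian matrices $A_i$. The quotient equals $\int_{\C^n}\prod_i\gamma_i(L_iz)^{1/k}\,dz$, where $\gamma_i(z)=\pi^{-r_i}\det A_i\,\exp(-\langle A_iz,z\rangle)$ is a probability density. So $\Gamma<+\infty$, by Lemma~\ref{lem:lin}(d) and Theorem~\ref{thm:bcct}. Fix $0<\eta<1$. Truncating nearly extremal Gaussians, we find smooth compactly supported $\rho_i\ge0$ on $\C^{r_i}$ with
\begin{equation}\label{ineq:nearext}
\int\rho_i\,dz\le1,\qquad\int_{\C^n}\prod_i\rho_i(L_iz)^{1/k}\,dz\ge(1-\eta)\Gamma.
\end{equation}

\emph{Step 2: compactification.} Let $Y_i\to Y_{B_i}$ be a projective resolution which is an isomorphism over $\C^{r_i}$. Let $H_i$ be the pullback of the hyperplane class. It is nef, and $H_i^{r_i}=r_i!\,\vol(B_i)$ by \eqref{eq:deg}.

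The map $(L_i)_i$ embeds $\C^n$ in $\prod_iY_i$. Let $Z$ be a projective resolution of its closure which is an isomorphism over $\C^n$, and let $\lambda_i:Z\to Y_i$ be the morphisms extending the $L_i$. Products of basis elements of the $B_i\circ L_i$ span $B$. So the Segre embedding of $\prod_iY_{B_i}$ induces a birational morphism $Z\to Y_B$, under which the hyperplane class pulls back to $\sum_i\lambda_i^*H_i$. Therefore
\begin{equation}\label{eq:intersect}
\Big(\sum_i\lambda_i^*H_i\Big)^n=n!\,\vol(B).
\end{equation}

\emph{Step 3: transport.} Fix K\"ahler classes $\theta_i$ on $Y_i$, and let $t>0$. The class $H_i+t\theta_i$ is K\"ahler, and $(H_i+t\theta_i)^{r_i}/r_i!>\vol(B_i)$. Hence $Y_i$ carries a smooth positive volume form of total mass $(H_i+t\theta_i)^{r_i}/r_i!$ which dominates $\vol(B_i)\rho_i\,dz$. Let $\omega_i$ be the K\"ahler form in $H_i+t\theta_i$ given by Theorem~\ref{thm:yau}. On $\C^{r_i}$ it corresponds to a field $A_i$ of positive definite Hermitian matrices, normalized so that $\omega_i^{r_i}/r_i!=\det A_i\,dz$. Thus
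\[
\det A_i\ge\vol(B_i)\rho_i.
\]
On $\C^n$, the form $\sum_i\lambda_i^*\omega_i$ corresponds to $\sum_iL_i^*A_i(L_iz)L_i$. By the definition of $\Gamma$ and by \eqref{ineq:nearext},
\begin{align*}
\frac1{n!}\Big(\sum_i\lambda_i^*(H_i+t\theta_i)\Big)^n&=\int_{\C^n}\det\Big(\sum_iL_i^*A_i(L_iz)L_i\Big)\,dz\\
&\ge\frac{k^n}{\Gamma}\int_{\C^n}\prod_i\big(\det A_i(L_iz)\big)^{1/k}\,dz\ \ge\ (1-\eta)\,k^n\prod_i\vol(B_i)^{1/k}.
\end{align*}
Let $t\to0$, use \eqref{eq:intersect}, and let $\eta\to0$.
\end{proof}

To apply the proposition to the local spaces $S_y$, we compare volume with dimension.

\begin{lemma}[Volume of a space closed under differentiation]\label{lem:vol}
Let $S\subseteq\C[z_1,\ldots,z_r]$ be spanned by homogeneous polynomials of degree at most $D$, and be closed under differentiation. If $\dim S>(D+1)^{r-1}$, then $S$ is full and
\[
\vol(S)\ge\dim S-r(D+1)^{r-1}.
\]
\end{lemma}
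\begin{proof}
Differentiating a nonzero element shows that $1\in S$. Suppose that all linear forms in $S$ vanish at some $v\ne0$. If $\sigma\in S$ is homogeneous of degree $u\ge1$, then all its derivatives of order $u-1$ are such forms, so its derivative in the direction $v$ is zero. Thus $S$ consists of polynomials in $r-1$ linear forms, which contradicts the bound on $\dim S$. So $S$ is full.

Let $A\subseteq\{0,\ldots,D\}^r$ be the set of lexicographic leading exponents of nonzero elements of $S$. Then $\#A=\dim S$, and $\dim S^l$ is at least the size of the $l$-fold sumset of $A$. By differentiation, $A$ is closed downwards. If $\alpha\in A$ has all entries positive, then $A\supseteq\alpha-\{0,1\}^r$, so the sumset contains $l\alpha-\{0,\ldots,l-1\}^r$. These boxes are disjoint, and at most $r(D+1)^{r-1}$ elements of $A$ have a zero entry.
\end{proof}

\section{Inequalities over the integers: the sharp constant}\label{sec:sharp}

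By Remark~\ref{rmk:open}, Theorem~\ref{thm:main} is a special case of the following.

\begin{theorem}[Main theorem, complex version]\label{thm:complex}
Let $P_j:\C^n\to\C^{n_j}$ be polynomial maps of degree at most $d_j$, and let $c_j>0$. Then $\BL(\bP,\bc;\cR_\C)\le\Bez$.
\end{theorem}

We begin on the scaling line, with equal exponents and a small loss.

\begin{proposition}[Balanced case]\label{prop:balanced}
Let $Q_i:\C^n\to\C^{r_i}$, $1\le i\le M$, be polynomial maps of degree at most $\delta_i$, where $r_i,\delta_i\ge1$. Let $\Omega$ be a finite set such that the maps $dQ_i(x)$ satisfy \eqref{eq:balanced} for every $x\in\Omega$. Then, for all weights $g_i$ on $Q_i(\Omega)$,
\[
\sum_{x\in\Omega}\prod_{i=1}^Mg_i(Q_i(x))^{1/k}\le(\mathrm e\sqrt n)^{M/k}\prod_{i=1}^M\delta_i^{r_i/k}.
\]
\end{proposition}
\begin{proof}
Let $D$ be a large multiple of all the $\delta_i$, and put $D_i=r_iD/\delta_i$, so that $\sum_i\delta_iD_i=knD$. Apply Lemma~\ref{lem:handicap} to $g_i$ with degree $D_i$, obtaining handicaps $a_i$ and local spaces $S^{(i)}_y$. By \eqref{eq:closed} and Lemma~\ref{lem:vol}, these spaces are full, and
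\[
\vol\big(S^{(i)}_y\big)\ge(1-o(1))\,g_i(y)\frac{D_i^{r_i}}{r_i!}\qquad\text{as }D\to\infty.
\]
For $x\in\Omega$, let $B_x=\prod_i\big(S^{(i)}_{Q_i(x)}\circ dQ_i(x)\big)$. Proposition~\ref{prop:reverse} gives
\begin{equation}\label{ineq:vollower}
\vol(B_x)\ge(1-o(1))\,(kD)^n\prod_i\Big(\frac{g_i(Q_i(x))\,r_i^{r_i}}{r_i!\,\delta_i^{r_i}}\Big)^{1/k}.
\end{equation}

We claim that, for every $l\ge1$,
\begin{equation}\label{ineq:count}
\sum_{x\in\Omega}\dim B_x^l\le\binom{lknD+\#\Omega+n}{n}.
\end{equation}
For each $x$, choose a basis of $B_x^l$ consisting of products
\[
\sigma=\prod_{i=1}^M\prod_{\iota=1}^l\sigma_{i\iota}\circ dQ_i(x),\qquad\sigma_{i\iota}\in S^{(i)}_{Q_i(x)}\text{ homogeneous}.
\]
Let $s_{i\iota}$ be a lift of $\sigma_{i\iota}$. Let $h_x$ be a polynomial of degree less than $\#\Omega$ which equals $1$ at $x$ and vanishes on the rest of $\Omega$. Put
\[
s_{x,\sigma}=h_x\prod_{i,\iota}s_{i\iota}\circ Q_i.
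\]
This has degree at most $lknD+\#\Omega$, so \eqref{ineq:count} will follow if the $s_{x,\sigma}$ are linearly independent.

Write $b(x)=l\sum_ia_i(Q_i(x))$, and define the \emph{level} of $s_{x,\sigma}$ to be $t=\deg\sigma-b(x)$. By \eqref{eq:lift}, the Taylor expansion of $s_{x,\sigma}$ at $x$ begins with $\sigma$, in degree $t+b(x)$. By \eqref{eq:lift} and the factor $h_x$,
\[
\ord_{x'}s_{x,\sigma}>t+b(x')\qquad\text{for all }x'\in\Omega\setminus\{x\}.
\]
Suppose there is a nontrivial linear relation. Among the $s_{x,\sigma}$ with nonzero coefficient, choose one of least level $t$, belonging to the point $x$. Take the Taylor terms of degree $t+b(x)$ at $x$ in the relation. Only the polynomials of level $t$ belonging to $x$ contribute. We obtain a nontrivial relation among the chosen basis of $B_x^l$, which is absurd. This proves \eqref{ineq:count}.

Dividing \eqref{ineq:count} by $l^n$ and letting $l\to\infty$ gives $\sum_x\vol(B_x)\le(knD)^n/n!$. Combine this with \eqref{ineq:vollower}, and let $D\to\infty$:
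\[
\sum_{x\in\Omega}\prod_ig_i(Q_i(x))^{1/k}\le\frac{n^n}{n!}\prod_i\Big(\frac{r_i!\,\delta_i^{r_i}}{r_i^{r_i}}\Big)^{1/k}.
\]
Finally, use $n^n/n!\le\mathrm e^n$ and $r!/r^r\le\mathrm e^{1-r}\sqrt r$, together with $r_i\le n$ and $\sum_ir_i=kn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Increasing $\bc$ enlarges $\cR_\C$. For fixed $\Omega$ and $f_j$, both sides of the desired inequality are continuous in $\bc$. So we may assume that $c_j=k_j/k$, with positive integers $k_j$ and $k$. Put $M=\sum_jk_j$. We first show that
\begin{equation}\label{ineq:lossy}
\BL(\bP,\bc;\cR_\C)\le(n+1)^M(\mathrm e\sqrt n)^{M/k}\Bez.
\end{equation}

List the maps as $P_{j(1)},\ldots,P_{j(M)}$, with $P_j$ repeated $k_j$ times. Fix a finite $\Omega\subseteq\cR_\C$ and weights $f_j$. At each $x\in\Omega$, apply Lemma~\ref{lem:trim} to the maps $dP_{j(i)}(x)$. This gives integers $0\le r_i\le\min(n,n_{j(i)})$ with $\sum_ir_i=kn$. Partition $\Omega$ according to the vector $(r_i)_i$. There are at most $(n+1)^M$ classes.

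Let $\Omega'$ be one class. For each $x\in\Omega'$, consider the tuples of linear maps $\pi_i:\C^{n_{j(i)}}\to\C^{r_i}$ for which $(\pi_i\,dP_{j(i)}(x))_i$ is feasible with exponents $1/k$. They form a nonempty Zariski open subset of a vector space, by Lemma~\ref{lem:lin}(a). Since $\Omega'$ is finite, one tuple $(\pi_i)_i$ works for all $x\in\Omega'$.

Put $Q_i=\pi_i\circ P_{j(i)}$, and let $g_i$ be the pushforward of $f_{j(i)}$ under $\pi_i$. Then $g_i$ has mass one, and $f_{j(i)}(P_{j(i)}(x))\le g_i(Q_i(x))$. Discard the indices with $r_i=0$, for which $g_i=1$. By Proposition~\ref{prop:balanced},
\[
\sum_{x\in\Omega'}\prod_jf_j(P_j(x))^{c_j}\le(\mathrm e\sqrt n)^{M/k}\prod_jd_j^{w_j},\qquad\text{where}\quad w_j=\frac1k\sum_{i:\,j(i)=j}r_i.
\]
Here $w_j\le c_jn_j$ and $\sum_jw_j=n$, so the last product is at most $\Bez$. Summing over the classes proves \eqref{ineq:lossy}.

Now apply \eqref{ineq:lossy} to the product maps $P_j^{\times N}:\C^{nN}\to\C^{n_jN}$, the set $\Omega^N$, and the weights $f_j^{\otimes N}$. By Lemma~\ref{lem:lin}(b), the derivatives are feasible on $\Omega^N$. The numbers $d_j$, $k$ and $M$ are unchanged, while \eqref{eq:bez} shows that $\Bez$ is replaced by $\Bez^N$. Hence
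\[
\Big(\sum_{x\in\Omega}\prod_jf_j(P_j(x))^{c_j}\Big)^N\le(nN+1)^M(\mathrm e\sqrt{nN})^{M/k}\Bez^N.
\]
Take $N$th roots and let $N\to\infty$.
\end{proof}

\section{Necessary conditions and examples}\label{sec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:geom}(b)]
Let $W\subseteq X$ be irreducible and meet $U$. The sets $W$, $U$, $\overline{P_j(W)}$ and the maps $P_j$ are all defined over some finite field. Let $\F_q$ range over its finite extensions, and let $\Omega$ be the set of $\F_q$-points of $W\cap U$. The Lang--Weil estimate \cite{LangWeil} says that a geometrically irreducible variety of dimension $k$ has $(1+o(1))q^k$ points over $\F_q$. Thus
\[
\#\Omega=(1+o(1))\,q^{\dim W},\qquad\#P_j(\Omega)\le(1+o(1))\,q^{\dim\overline{P_j(W)}}.
\]
Letting $q\to\infty$ in \eqref{ineq:set} gives the inequality in \eqref{ineq:dim}.
\end{proof}

\begin{example}[The constant is attained]\label{ex:sharp}
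Let $L_j$ be any integer matrices satisfying \eqref{ineq:rank}, and let $d\ge1$. Put $g(t)=t(t-1)\cdots(t-d+1)$ and
\[
P_j(x)=L_j\big(g(x_1),\ldots,g(x_n)\big).
\]
At a point of $\{0,\ldots,d-1\}^n$, the $dP_j$ are the $L_j$ composed with a common invertible diagonal matrix. So these $d^n$ points lie in $\cR$, and every $P_j$ sends them to $0$. With $d_j=d$ and $f_j=1_{\{0\}}$, both sides of \eqref{ineq:main} equal $d^n$.

Over $\C$, the constant is also attained for unequal degrees. Suppose that sets $I_j\subseteq\{1,\ldots,n\}$ satisfy $\sum_{j:\,i\in I_j}c_j=1$ for all $i$, and let $P_j(x)=(x_i^{d_j})_{i\in I_j}$. Let $\Omega$ consist of the points whose coordinates are $\ell$th roots of unity, where $\ell=\prod_jd_j$. Then $\Omega\subseteq\cR_\C$ by Lemma~\ref{lem:lin}(e). Also $\#\Omega=\ell^n$ and $\#P_j(\Omega)=(\ell/d_j)^{n_j}$, so equality holds in \eqref{ineq:set} with $C=\Bez$.
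\end{example}

\begin{example}[An inequality with no local counterpart]\label{ex:heis}
On $\C^3$, take $c_1=c_2=c_3=\frac12$ and
\[
P_1=(y,z),\qquad P_2=(x,\,z-xy),\qquad P_3=(x-y,\,2z-x^2).
\]
These are submersions, and the exponents lie on the scaling line. The kernels of the $dP_j$ are spanned by the vector fields $\xi_1=\partial_x$, $\xi_2=\partial_y+x\partial_z$ and $\xi_3=\xi_1+\xi_2$. At every point, the plane $V$ spanned by $\xi_1$ and $\xi_2$ has $\phi(V)=-\frac12$. So $\cR_\C$ is empty.

Nevertheless, the dimension conditions hold everywhere. They hold for $W=\C^3$. If $W$ is a curve or a surface, then $\dim\overline{P_j(W)}$ equals $\dim W-1$ when $\xi_j$ is tangent to $W$, and $\dim W$ otherwise. At most one $\xi_j$ is tangent to $W$: if two were, then $\xi_1$, $\xi_2$ and $[\xi_1,\xi_2]=\partial_z$ would all be tangent. Hence
\[
\tfrac12\sum_j\dim\overline{P_j(W)}\ge\tfrac12(3\dim W-1)\ge\dim W.
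\]
Theorem~\ref{thm:geom} now gives \eqref{ineq:func} on all of $\Z^3$, with $q_j=2$. By contrast, the corresponding $p$-adic inequality fails on every ball, by \cite[Theorem 1.8]{Johnsrude}.
\end{example}

\begin{example}[No criterion over the integers]\label{ex:undec}
Take $m=1$ and $q_1=1$. Then \eqref{ineq:func} holds for some $C$ exactly when the fibers of $P_1$ in $U$ have bounded size.

The map $P_1(x,y)=(x^2+y^2)^2+x$ violates the dimension conditions at every point. However, its fibers in $\Z^2$ have at most four elements. Indeed, $s=x^2+y^2$ satisfies $|P_1-s^2|\le s$, which leaves at most two choices for $s$.

Next, let $F$ be any integer polynomial, and put $P_1(x,t)=(x,tF(x))$. This map is injective on integer points if $F$ has no integer zero, and has an infinite fiber otherwise. By the unsolvability of Hilbert's tenth problem \cite{Matiyasevich}, no algorithm decides whether \eqref{ineq:func} holds on $U=\Z^n$.
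\end{example}

\section{Applications}\label{sec:applications}\label{sec:appl}

The first two results are global forms of applications given on residue classes in \cite[Section 10]{Johnsrude}. We write $\Ent$ for Shannon entropy.

\begin{corollary}[Subadditivity of the entropy]
In the setting of Theorem~\ref{thm:main}, every random variable $Z$ taking finitely many values in $\cR$ satisfies
\[
\Ent(Z)\le\sum_jc_j\Ent(P_j(Z))+\log\Bez.
\]
\end{corollary}
\begin{proof}
Let $f$ and $f_j$ be the laws of $Z$ and $P_j(Z)$. By Jensen's inequality,
\[
\Ent(Z)-\sum_jc_j\Ent(P_j(Z))=\mathbb E\log\frac{\prod_jf_j(P_j(Z))^{c_j}}{f(Z)}\le\log\BL(\bP,\bc;\cR).\qedhere
\]
\end{proof}

\begin{corollary}[Nonlinear Loomis--Whitney inequality]
Let $n\ge2$, and let $P_1,\ldots,P_n:\Z^n\to\Z^{n-1}$ be polynomial maps of degrees at most $d_1,\ldots,d_n$. Let $U$ be the set of points at which the kernels of the $dP_j$ are linearly independent lines. Then
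\[
\sum_{x\in U}\prod_{j=1}^n|f_j(P_j(x))|\le d_1\cdots d_n\prod_{j=1}^n\|f_j\|_{\ell^{n-1}(\Z^{n-1})}.
\]
\end{corollary}
\begin{proof}
At a point of $U$, the derivatives become the Loomis--Whitney projections after linear changes of coordinates. So $U\subseteq\cR$ by Lemma~\ref{lem:lin}(e), and Theorem~\ref{thm:main} applies.
\end{proof}

Slavov \cite{Slavov} proved the next bound for $n=2,3$, and showed that its exponent is sharp over $\overline{\F}_p$. For larger $n$, it is deduced there from Conjecture 8, with a constant depending on the field.

\begin{corollary}[Orthogonal frames]
Let $\F$ be a field of characteristic other than $2$, and let $G$ be the orthogonal group of a nondegenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\F^n$. Let $u_1,\ldots,u_n$ be a basis, and let $E\subseteq\F^n$ be finite. Then
\[
\#\{g\in G(\F):gu_j\in E\ \text{for all }j\}\le C_n(\#E)^{n/2},
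\]
where $C_n$ depends only on $n$.
\end{corollary}
\begin{proof}
Take $X=G(\overline{\F})$, $P_j(g)=gu_j$ and $c_j=\frac12$. Since $X$ is cut out by $n(n+1)/2$ quadrics, $\deg X\le2^{n(n+1)/2}$.

The dimension conditions are verified in \cite{Slavov}; here is a short check. A tangent vector $gA$ at $g$ is determined by the skew-symmetric matrix $(\langle Au_j,u_i\rangle)_{j,i}$, and $dP_j$ records its $j$th row, up to an injective linear map. Each independent entry appears in two rows. So the derivatives are feasible on every tangent space of $X$ by Lemma~\ref{lem:lin}(e), and the proof of Lemma~\ref{lem:rankdim} gives $\cD=X$. Now apply Theorem~\ref{thm:geom}(a) with $f_j=1_E$.
\end{proof}

\end{document}
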